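\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ON}{\textsl{O'N}}
\newcommand{\Ru}{\textsl{Ru}}
\newcommand{\Ly}{\textsl{Ly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vt}{\vartheta}
\title{Moonshine for the remaining pariahs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Six sporadic simple groups, the pariahs, take no part in monstrous moonshine. In 2017 Duncan, Mertens and Ono found moonshine for two of them, the O'Nan group and Janko's first group, in the coefficients of a modular form of weight $3/2$. They asked what happens for the other four. Here we show that the very same modular form carries moonshine for the Rudvalis group and for Janko's third group, and that it cannot do so for the Lyons group or Janko's fourth group. We then prove that these last two groups, and indeed all finite groups, have moonshine of the same kind once the order of the pole is allowed to grow. Thus every pariah has moonshine in weight $3/2$, and exactly four of them share the form of O'Nan moonshine.
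\end{abstract}

\section*{Introduction}

Twenty of the twenty-six sporadic simple groups are involved in the monster, and monstrous moonshine \cite{CN,Bor92} ties them to modular functions. The other six are the pariahs: the Janko groups $J_1$, $J_3$ and $J_4$, the O'Nan group $\ON$, the Rudvalis group $\Ru$ and the Lyons group $\Ly$. Conway and Norton \cite{CN} asked whether they have moonshine too.

Duncan, Mertens and Ono \cite{DMO1,DMO2} gave an answer for $\ON$ and its subgroup $J_1$. It rests on the modular form
\begin{equation}\label{F}
F(\tau)=-q^{-4}+2+26752q^3+143376q^4+8288256q^7+\dots,\qquad q=e^{2\pi i\tau},
\end{equation}
of weight $3/2$, whose coefficients are traces of singular moduli \cite{Zag}. They showed that $F$ is the graded dimension of a virtual module for $\ON$. The graded trace of each group element is again modular, with level dictated by the order of the element, and with the same pole as $F$ and no other. The first question they left open is whether the remaining four pariahs have moonshine like this.

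Several related results are known. Duncan \cite{Dun} realised a cover of $\Ru$ as symmetry of a vertex algebra, which is moonshine of a different type. Khaqan \cite{Kha} found weight $3/2$ modules, with pole $6q^{-5}$, for Thompson's group, which is not a pariah. DeHority, Gonzalez, Vafa and Van Peski \cite{DGVV} attached weight zero modules to all finite groups, but with no condition on the poles of the graded traces at the non-infinite cusps. Cheng, Duncan and Mertens \cite{CDM} formalised such a condition, under the name of optimality, and studied it for holomorphic mock Jacobi forms.

Here we treat all four remaining pariahs. The groups $\Ru$ and $J_3$, of orders
\[
2^{14}\cdot3^3\cdot5^3\cdot7\cdot13\cdot29\qquad\text{and}\qquad 2^7\cdot3^5\cdot5\cdot17\cdot19,
\]
have moonshine with graded dimension $F$ itself (see Theorem \ref{thm:yes}). The groups $\Ly$ and $J_4$ do not (see Theorem \ref{thm:no}). They do have optimal moonshine with a single polar term $-q^{-n}$ for suitable $n$, and so does every finite group (see Theorem \ref{thm:all}). As in \cite{DMO2}, and in the early work of Atkin, Fong and Smith \cite{Smi} on the monster, we obtain modules by proving congruences between their would-be traces.

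\section*{Results}

Our main results are Theorems \ref{thm:yes}, \ref{thm:no} and \ref{thm:all}. We state them after fixing the class of modular forms involved. All facts about the sporadic groups that we use are from the ATLAS \cite{Atlas}.

\subsection{Jacobi forms.}

Set $\zeta=e^{2\pi iz}$ and $\theta_r(\tau,z)=\sum_{m\equiv r\,(2)}q^{m^2/4}\zeta^m$. A \emph{form of level $N$} will mean a weakly holomorphic Jacobi form $\varphi=h_0\theta_0+h_1\theta_1$ of weight $2$ and index $1$ for $\Gamma_0(N)$, with trivial multiplier \cite{EZ}. We identify it with the series
\[
h_0(4\tau)+h_1(4\tau)=\sum_{D\equiv0,1\,(4)}a(D)q^{-D},
\]
which is modular of weight $3/2$ for $\Gamma_0(4N)$. The terms with $D\ge0$ make up its \emph{polar part}. We call $\varphi$ \emph{admissible} if $h_0$ and $h_1$ are bounded at every non-infinite cusp of $\Gamma_0(N)$, and \emph{optimal} if they vanish there. A cusp form is an optimal form with zero polar part.

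With the standard weak Jacobi forms $\phi_{0,1}$ and $\phi_{-2,1}$ of \cite[\S9]{EZ} we can write
\begin{equation}\label{ABC}
\varphi=\tfrac1{12}(A\phi_{0,1}-C\phi_{-2,1})=\phi_{-2,1}(AX+B),\qquad B=\tfrac1{12}(A-C).
\end{equation}
Here $A=\varphi(\tau,0)$ and $C$ are arbitrary weakly holomorphic modular forms of weights $2$ and $4$ for $\Gamma_0(N)$, and $X$ is the $x$-coordinate on the Tate curve. The series $\phi_{-2,1}X=1+O(q)$ and $\phi_{-2,1}=\zeta-2+\zeta^{-1}+O(q)$ have integer coefficients, and at $z=0$ they equal $1$ and $0$. Expanding (\ref{ABC}) gives three rules.
\begin{enumerate}
\item[(i)] The coefficients of $\varphi$ lie in a given subgroup of $\mathbb Q$ if and only if those of $A$ and $B$ do.
\item[(ii)] $\varphi$ is admissible if and only if $A|\gamma=O(1)$ and $A|\gamma-C|\gamma=O(q^{1/4})$ for all $\gamma\in SL_2(\Z)\setminus\Gamma_0(N)$. It is optimal if and only if the same holds with $o$ in place of $O$.
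\item[(iii)] The polar part is $-q^{-4}+2$ if and only if $A=-q^{-1}+O(q)$ and $C=-q^{-1}+72+O(q)$. In that case, writing $A_n$ and $B_n$ for the coefficients of $q^n$,
\begin{align*}
a(-3)&=B_1-2,& a(-4)&=A_1-4-2a(-3),\\
a(-7)&=B_2+8B_1-6A_1+8,& a(-8)&=A_2-2a(-4)-2a(-7).
\end{align*}
\end{enumerate}
Put $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. If the level is an odd prime $p$ and $w_p$ is the Fricke involution, then the condition on $A-C$ in (ii) reads
\begin{equation}\label{cusp}
C|w_p-p\,A|w_p=O(q^{\lceil p/4\rceil}).
\end{equation}
An admissible form of level $p$ with polar part $-q^{-4}+2$ is optimal, by the residue theorem for $A$. At levels $1$, $3$ and $5$ there is at most one such form, since for a difference of two both $A$ and $C$ vanish by the valence formula.

We also use the estimates given by the circle method (for $N=1$ see \cite{BJO}). If an admissible form of level $N$ has $-q^{-n}$ as its only term with negative exponent, and $4\mid n$, then
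\begin{equation}\label{growth}
a(D)\sim n^{-1/2}e^{\pi\sqrt{n|D|}}\quad(N=1),\qquad a(D)=O\big(e^{0.6\pi\sqrt{n|D|}}\big)\quad(N>1).
\end{equation}

\subsection{Moonshine.}

Given virtual modules $W_D$ for a finite group $G$, indexed by the discriminants $D<0$, set
\begin{equation}\label{Fg}
F_g=-q^{-4}+2+\sum_{D<0}\tr(g|W_D)q^{|D|}.
\end{equation}
For $G=\ON$, Theorem 1.1 of \cite{DMO2} and the remarks following it provide $W_D$ such that each $F_g$ is an optimal form of level $o(g)$, the order of $g$, except that a multiplier appears when $o(g)=16$. At the identity, $F_g$ is the form $F$ of (\ref{F}).

\begin{theorem}\label{thm:yes}
Let $G$ be $\Ru$ or $J_3$. There are virtual $G$-modules $W_D$, with graded dimension $F$, such that $F_g$ is an admissible form of level $o(g)$ for every $g\in G$. It is optimal unless $o(g)$ is $9$ or $16$. All but finitely many of the $W_D$ are true modules that contain the regular representation.
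\end{theorem}

The two exceptions cannot be avoided. Write $\vt_r(\tau)=\theta_r(\tau,0)$. An optimal form with polar part $-q^{-4}+2$ would make $h_0\vt_0(9\tau)+h_1\vt_1(9\tau)$ at level $9$, or $h_0\vt_0(4\tau)$ at level $16$, a weight $2$ form with exactly one non-zero residue.

\begin{theorem}\label{thm:no}
Let $(G,p)$ be $(\Ly,5)$ or $(J_4,11)$. There are no virtual $G$-modules $W_D$ with graded dimension $F$ such that $F_g$ is an admissible form of level $p$ for every $g$ of order $p$.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $G$ be any finite group. For infinitely many positive integers $n$ there are true $G$-modules $W_D$, each containing the regular representation, such that
\[
-q^{-n}+\sum_{D<0}\tr(g|W_D)q^{|D|}
\]
is an optimal form of level $o(g)$ for every $g\in G$.
\end{theorem}

The element orders in $\Ru$ and $J_3$ are, taken together, $1,\dots,10$, $12,\dots,17$, $19$, $20$, $24$, $26$ and $29$. The modular input to Theorem \ref{thm:yes} is the following statement, which we prove in the next three subsections.

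\begin{proposition}\label{prop}
For each of these orders $N$ there is an admissible form $F_N$ of level $N$, with integer coefficients and polar part $-q^{-4}+2$, which is optimal if $N\ne9,16$. We have $F_1=F$, and the following hold.
\begin{enumerate}
\item[(a)] $F_N\equiv F_{N/p}\pmod p$ if the odd prime $p$ exactly divides $N$.
\item[(b)] $F_1\equiv F_3\pmod{3^5}$, $F_3\equiv F_9\pmod 9$ and $F_1\equiv F_5\pmod{5^3}$.
\item[(c)] $F_p\equiv F_{2p}\pmod4$ for $p=5,7,13$, and $F_5+F_{10}\equiv2F_{20}\pmod 8$.
\item[(d)] Put $d_1=F_3-F_6$, $d_2=F_6-F_{12}$ and $d_3=F_{12}-F_{24}$. Then $d_2$ and $d_3$ are even, $d_1-2d_2+4d_3\equiv0\pmod{16}$, and $d_1\equiv4\Psi\pmod8$ for a cusp form $\Psi$ of level $24$ with integer coefficients.
\item[(e)] There are $\Phi_1,\Phi_2\in\Z[[q]]$ such that
\begin{align*}
F_1&\equiv F_8+26752\Phi_1+143376\Phi_2\pmod{2^{14}},& F_4&=F_8+16\Phi_2,\\
F_2&=F_8+128\Phi_1+16\Phi_2,& F_{16}&\equiv F_8-4\Phi_2\pmod{16}.
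\end{align*}
\end{enumerate}
\end{proposition}

\subsection{Eta quotients.}

Write $\eta_m=\eta(m\tau)$ and $\vt_-=\sum_n(-1)^nq^{n^2}$, so that
\[
\vt_0=\eta_2^5/\eta_1^2\eta_4^2,\qquad\vt_1=2\eta_4^2/\eta_2,\qquad\vt_-=\eta_1^2/\eta_2.
\]
We use the usual modularity criterion for eta quotients \cite[Theorem 1.64]{Ono}. At a cusp with denominator $c$, the leading term of $\prod\eta_\delta^{r_\delta}$ has
\begin{equation}\label{lead}
\text{exponent }\ \tfrac1{24}\sum r_\delta(c,\delta)^2/\delta,\qquad\text{coefficient of modulus }\ \prod\big((c,\delta)/\delta\big)^{r_\delta/2}.
\end{equation}
If $4\mid N$ and $h\vt_r$ is modular of weight $2$ for $\Gamma_0(N)$, then $h\theta_r$ is a form of level $N$, with series $h(4\tau)$.

For $p=3,5,7,13$ put $k=12/(p-1)$ and $f^{[p]}=f(\tau)^{2-k}f(p\tau)^k$. Put $f^{[1]}=f^{14}$. For $p=1,3,5,7,13$ set $\epsilon_p=64,1,-1,1,-1$ respectively, and
\[
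H_{4p}=-\eta_1^2\eta_2\Big(\frac{\eta_2}{\eta_4}\Big)^{[p]},\qquad
K_p=\eta_1^2\eta_2\Big(\frac{\eta_1\eta_4}{\eta_2^2}\Big)^{[p]},\qquad
L_p=\eta_2\eta_4^2\Big(\frac{\eta_2}{\eta_1}\Big)^{[p]}.
\]
Let $[L]^+$ denote the part of a series $L$ with exponents $0$ or $3$ modulo $4$. Define
\begin{equation}\label{eta}
F_{4p}=H_{4p}(4\tau),\qquad F_{2p}=F_{4p}+2\epsilon_pK_p(4\tau),\qquad F_p=F_{2p}+4\epsilon_p[L_p]^+.
\end{equation}
By (\ref{lead}), $F_{4p}$ is optimal of level $4p$, and its polar part is $-q^{-4}+2$. We claim that $F_{2p}$ and $F_p$ are its traces to levels $2p$ and $p$. They are then optimal with the same polar part.

The non-trivial coset of $\Gamma_0(4p)$ in $\Gamma_0(2p)$ interchanges $\theta_0$ and $\theta_1$ up to scalars. It also interchanges the cusps with denominators $2$ and $4$, and those with denominators $2p$ and $4p$. Comparing divisors, it contributes $2\epsilon'K_p\theta_1$ for a constant $\epsilon'$. The other four cosets in $\Gamma_0(p)$ are represented by $\gamma T^j$, where $\gamma\equiv S\pmod4$. The matrix $\gamma\left(\begin{smallmatrix}4&0\\0&1\end{smallmatrix}\right)$ is an Atkin--Lehner involution, which interchanges $\eta_1$ with $\eta_4$ and $\eta_p$ with $\eta_{4p}$. So $\gamma$ contributes $\epsilon''L_p(\tau/4)(\theta_0+\theta_1)$, and the four cosets together contribute $4\epsilon''[L_p]^+$. By (\ref{lead}), $|\epsilon'|=|\epsilon''|=|\epsilon_p|$.

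For the trace to level $p$, the form $A$ is $q\,d/dq$ of the Hauptmodul of $\Gamma_0(p)$. Hence $A_1=196884,54,9,2,-1$ in the five cases, and $A_1=a(-4)+2a(-3)+4$ becomes, respectively,
\[
\epsilon'+768\epsilon''=769\cdot64,\quad\epsilon'+12\epsilon''=13,\quad\epsilon'-2\epsilon''=1,\quad\epsilon'-2\epsilon''=-1,\quad\epsilon'+\epsilon''=-2.
\]
Each is a case of equality in the triangle inequality, and forces $\epsilon'=\epsilon''=\epsilon_p$. This proves the claim. By uniqueness, $F_1=F$.

For $N=8,16,24$ put $F_N=H_N(4\tau)$, where
\[
H_8=-\vt_-\frac{\eta_4^{10}}{\eta_8^8},\qquad
H_{16}=-2\vt_-\frac{\vt_0(2\tau)^2\vt_0(4\tau)}{\vt_1(4\tau)},\qquad
H_{24}=-\vt_-\frac{\eta_4\eta_8\eta_{12}^3}{\eta_{24}^3}.
\]
These have polar part $-q^{-4}+2$. By (\ref{lead}), $F_8$ and $F_{24}$ are optimal and $F_{16}$ is admissible. For $F_{15}$ and $F_{19}$ we take the O'Nan series of \cite{DMO2}, which have integer coefficients.

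\emph{Proof of (a) for $N\neq17,29$.} We have $f^{[p]}\equiv f^{14}$ and $\epsilon_p\equiv64$ modulo $p$, and $H_{24}\equiv H_8$ modulo $3$. This covers every $N$ but $15$ and $19$. For those, use the congruence $\tr(g)\equiv\tr(g^p)\pmod p$ on the O'Nan module, whose series of levels $1$, $3$ and $5$ agree with ours by uniqueness.

\emph{Proof of (c).} The first statement is clear from (\ref{eta}). The second says that $[L_5]^+\equiv K_5(4\tau)\pmod2$. Now $\eta_1\eta_5\equiv\eta_1^6+\eta_5^6\pmod2$. Indeed, the fourth power of this congruence is $\eta_1^4\eta_5^4\equiv\eta_1^{24}+\eta_5^{24}$, which Sturm's bound in weight $12$ and level $5$ reduces to six coefficients. Using it twice,
\[
L_5\equiv\eta_1^9\eta_5^3\equiv\eta_8^3+\eta_8\eta_{40}+\eta_4^3\eta_{20}^3\pmod2.
\]
The three terms have exponents $1$, $2$ and $3$ modulo $4$ respectively. Since $K_5\equiv\eta_1^3\eta_5^3$, we are done.

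\emph{Proof of (d).} Write $e,f,e',f'$ for $\vt_0(4\tau),\vt_1(4\tau),\vt_0(12\tau),\vt_1(12\tau)$. We have
\[
K_3=\tfrac12\vt_1(3\tau)\,\vt_-(\tau)\vt_-(3\tau)\frac{\vt_0(\tau)^2}{\vt_0(3\tau)^2},\qquad
L_3=\tfrac12\vt_1(\tau)\,\eta_6^3\,\frac{\vt_-(\tau)^2}{\vt_-(3\tau)^3}.
\]
Modulo $4$ we have $\vt_-\equiv\vt_0$, $\vt_0^2\equiv1$ and $\eta_6^3\equiv\frac12\vt_1(3\tau)$. Also $\vt_1(\tau)\vt_1(3\tau)=2(ef'+e'f)$ and $\vt_-(3\tau)=e'-f'$. Therefore, modulo $4$,
\[
K_3(4\tau)\equiv\tfrac12ee'f',\qquad L_3\equiv\tfrac12(ef'+e'f)(e'-f'),\qquad[L_3]^+\equiv\tfrac12e'f'(e-f).
\]
The trace of $H_{24}\vt_0$ to $\Gamma_0(12)$ is $H_{12}\vt_0$, because $X_0(12)$ has genus zero. The non-trivial coset interchanges the cusps with denominators $4$ and $8$, and those with denominators $12$ and $24$. So (\ref{lead}) gives
\[
H_{12}-H_{24}=\pm2\,\frac{\eta_1^2\eta_4^4\eta_6^3\eta_{24}^3}{\eta_2^2\eta_8\eta_{12}^6}\equiv2\eta_1^6\eta_3^6\pmod4,
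\]
whence $d_3\equiv\frac12ff'\pmod4$. As $d_1=4[L_3]^+$ and $d_2=2K_3(4\tau)$, we find
\[
\tfrac14(d_1-2d_2+4d_3)\equiv\tfrac12ff'(1-e')\equiv0\pmod4.
\]
Finally let $\Psi=(\eta_2^2\eta_6\eta_{12}/\eta_4)\,\theta_1$. This is a cusp form of level $24$, with $A=2\eta_2\eta_4\eta_6\eta_{12}$. Its series is congruent modulo $2$ to $\frac12f'$, and so is $d_1/4$.

\emph{Proof of (e).} Put $v=f/e\in2q\Z[[q^4]]$ and $w=2v/(1+v^2)$. The duplication formulas
\[
\vt_0=e+f,\quad\vt_-=e-f,\quad\vt_0^2=\vt_0(2\tau)^2+\vt_1(2\tau)^2,\quad\vt_1^2=2\vt_0(2\tau)\vt_1(2\tau)
\]
give
\begin{gather*}
H_4=(1-w^2)H_8,\qquad H_8=(1-v^2)H_{16},\qquad H_4-H_8=(1-w^2)\vt_1^4/\vt_0,\\
K_1(4\tau)=\tfrac18e^3v^3(1-v^4),\\
L_1=\frac{e^3v(1+v^2)(1+v)^3}{2(1-v)^4}=\tfrac12e^3(v+7v^2+26v^3+70v^4+\dots).
\end{gather*}
Take $\Phi_1=K_1(4\tau)$ and $\Phi_2=(F_4-F_8)/16$. The formulas for $F_2$ and $F_4$ then hold by definition. Since $v^7\equiv0\pmod{2^7}$,
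\[
F_1-F_2=256[L_1]^+\equiv256e^3(13v^3+35v^4)\equiv26624\Phi_1+143360\Phi_2\pmod{2^{14}}.
\]
Lastly $4(H_8-H_{16})/(H_4-H_8)=(1+v^2)^2/(1-v^2)\equiv1\pmod4$, which gives the formula for $F_{16}$.

\subsection{Powers of three and five.}

Here we construct $F_9$ and prove (b), using the classical parametrisations of $X_0(3)$, $X_0(5)$ and $X_0(9)$. By (iii), $F_1$ has $A=q\,dj/dq$ and $C=-E_4(j-1056)$.

Let $t=\eta_1^{12}/\eta_3^{12}$, $\alpha=\sum q^{m^2+mn+n^2}$ and $\beta=\eta_1^3/\eta_3$. Then
\[
q\frac{dt}{dq}=-\alpha^2t,\quad\alpha^3=\beta^3\Big(1+\frac{27}t\Big),\quad E_4=\alpha\beta^3\Big(1+\frac{243}t\Big),\quad j=\frac{(t+27)(t+243)^3}{t^3}.
\]
By (ii), (iii) and uniqueness, $F_3$ has $A=-\alpha^2t$ and $C=-\alpha\beta^3(t-57)$. Modulo $3^6$ we have $j\equiv t+756$ and $(1+243/t)(t-300)\equiv t-57$. So the pairs $(A,C)$ for $F_1$ and $F_3$ agree modulo $3^6$, and $F_1\equiv F_3\pmod{3^5}$ by (i).

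Next let $s=\eta_1^3/\eta_9^3$, $\rho=\eta_9^3/\eta_3$ and $u=s^2+9s+27$. Then $\beta=\rho s$, $\alpha=\rho(s+9)$ and $t=s^3/u$. Define $F_9$ by
\[
A=-\rho^2s(s+3)(s+6),\qquad C=\alpha^2A+12\rho^4us(7s+18).
\]
This pair satisfies (iii). At the two cusps where $u=0$ we have $u=O(q)$ and $\alpha^2=1+O(q)$, so (ii) holds there. At the cusp $0$ we have $s=O(q^{1/9})$ and $\alpha^2|S=-\frac13+O(q^{1/3})$. Thus (ii) holds there too, because $s^3$ divides the polynomial
\[
\rho^{-4}(C+3\alpha^2A)=4s\big(3u(7s+18)-(s+9)^2(s+3)(s+6)\big).
\]
Write $B=\frac1{12}(1-\alpha^2)A+\frac1{12}(\alpha^2A-C)$, and note that $\alpha^2\equiv1\pmod{12}$. The second summand is $-7\alpha\beta^3$ for $F_3$ and $-\rho^4us(7s+18)$ for $F_9$. Both are congruent to $-7\beta^4$ modulo $9$, and both forms have $A\equiv-\beta^2s$. So $F_9$ is integral and $F_9\equiv F_3\pmod9$.

Finally let $t=\eta_1^6/\eta_5^6$ and $\kappa=\eta_1^{10}/\eta_5^2$. Then $t|w_5=125/t$ and $\kappa|w_5=125\kappa/t^2$. By (\ref{cusp}), (iii) and uniqueness, $F_5$ has $A=q\,dt/dq$ and $C=-\kappa(t-56-625/t)$. We have $E_4=\kappa(t^2+250t+3125)/t^2$ and $j=(t^2+250t+3125)^3/t^5$. So $E_4\equiv\kappa$ and $j\equiv t$ modulo $125$, and therefore $F_1\equiv F_5\pmod{125}$.

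\subsection{Levels seventeen and twenty-nine.}

Let $p$ be $17$ or $29$, so that $X_0(p)$ has genus $r=1$ or $2$. Let $t=q^{-1}+O(q)$ be the Hauptmodul for the Fricke extension of $\Gamma_0(p)$, and let $\Omega=\eta_1^4\eta_p^4$. Let $f=q^r+\dots$ be the weight $2$ cusp form with $f^2=\Omega(t+2)$. Both $t$ and $f$ have integer coefficients, $\Omega|w_p=\Omega$ and $f|w_p=-f$. We need the following data.
\[
\begin{array}{c|l|l}
 & p=17 & p=29\\\hline
t & q^{-1}+7q+14q^2+29q^3+\dots & q^{-1}+3q+4q^2+7q^3+10q^4+17q^5+\dots\\
P & t^2+t-20 & t^3+t^2-9t-24\\
Q & 2t+9 & t^2+4t+5\\
U & 70t+146 & 70t^2+190t+342\\
V & 34t+81 & 29t^2+104t+151\\
Z & 2q+7q^2+19q^3+\dots & q+3q^2+8q^3+18q^4+39q^5+\dots
\end{array}
\]
Here $Z$ is defined by $Y=\frac12(P-f^{-1}q\,dt/dq)$ and $Y|w_p=P-Y=pZ$. The function $Y$ is holomorphic on the upper half-plane, so $Y\cdot(Y|w_p)$ is a polynomial in $t$. Its first terms show that it is $pQ$. Thus $Z=(Q+pZ^2)/P$, so $Z$ and $Y$ have integer coefficients.

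Let $\varphi$ be the form of level $p$ with
\[
A=-fY,\qquad C=\Omega(-Y^2+UY+pV).
\]
Then $A|w_p=pfZ$ and $C|w_p=p\Omega(-pZ^2+UZ+V)$. The two series $-pZ^2+UZ+V$ and $pfZ/\Omega$ both equal
\[
17(2q^{-1}+13+60q)+O(q^2)\qquad\text{or}\qquad29(q^{-2}+6q^{-1}+25+84q+250q^2)+O(q^3)
\]
in the respective cases. This is (\ref{cusp}), so $\varphi$ is optimal. At the infinite cusp,
\begin{align*}
p=17:&\quad A=-q^{-1}+7q+\dots,&&C=-q^{-1}+72-47q+\dots,\\
p=29:&\quad A=-q^{-1}+3q+8q^2+\dots,&&C=-q^{-1}+72-15q+56q^2+\dots.
\end{align*}
By (iii), the series of $\varphi$ begins
\[
-q^{-4}+2+\tfrac52q^3-2q^4+\dots\qquad\text{or}\qquad-q^{-4}+2-\tfrac12q^3+0q^4-2q^7+12q^8+\dots.
\]

In both cases $UQ+VP\equiv0\pmod p$ as polynomials in $t$. Hence $UZ+V\equiv0$ and $C|w_p\equiv0\pmod{p^2}$. It follows that $\varphi|S$, as well as $\varphi$, has $p$-integral coefficients. The trace $\varphi+\sum_{j\bmod p}\varphi|ST^j$ equals $F$, and the sum over $j$ is $p$ times the part of $\varphi|S$ with integral exponents. So $\varphi\equiv F\pmod p$.

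It remains to remove the denominators. For a supersingular elliptic curve $E$ in characteristic $p$, the series $\Theta_E=\sum_{x\in\operatorname{End}E}q^{\deg x}\zeta^{\tr x}$ is a holomorphic form of level $p$. The difference of two of these is a cusp form (cf.\ \cite[\S12]{Gro}). By Deuring's theory, $\operatorname{End}E$ contains the order of discriminant $-3$, or $-8$, only if $j(E)=0$, or $8000$, respectively. It contains no order in which $p$ splits. This excludes discriminant $-4$, and also $-7$ when $p=29$. Take $j(E)=0$, and take $j(E')=8$ if $p=17$ and $j(E')=2$ if $p=29$. Then the series of $\Theta_E-\Theta_{E'}$ is $2q^3+O(q^{4r+1})$. Define
\[
F_p=\varphi+\tfrac p4(\Theta_E-\Theta_{E'}).
\]
This form is optimal, $p$-integral and congruent to $F$ modulo $p$. Its coefficients up to $q^{4r}$ are integers. Its $A$ is integral, because the weight $2$ cusp forms have the integral echelon basis $t^if$, $0\le i<r$.

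Suppose that a prime $\ell\ne p$ occurs in the denominators of $F_p$, and let $s\ge1$ be minimal with $\ell^sF_p$ integral at $\ell$. The quotient $\ell^sF_p/\phi_{-2,1}=\ell^s(AX+B)$ is a section of $\omega^4\otimes\pi_*\mathcal O(2[0])$, where $\pi$ is the universal elliptic curve over $Y_1(p)$. By the $q$-expansion principle \cite{Katz} it is integral at $\ell$. As $\ell^sA\equiv0$, its reduction is a non-zero modular form of weight $4$ modulo $\ell$ for $\Gamma_0(p)$. This form vanishes to order at least $r+1$ at $\infty$, and by (\ref{cusp}) to order at least $\lceil p/4\rceil$ at $0$. That makes $7$ or $11$ zeros, where the valence formula allows $(p+1)/3=6$ or $10$. So $F_p$ has integer coefficients. This completes the proof of Proposition \ref{prop}.

\subsection{Four pariahs.}

We now prove Theorem \ref{thm:yes}. For $G=J_3$ put $F_g=F_{o(g)}$. The group $\Ru$ has two classes of elements of order $24$, which are algebraically conjugate over $\mathbb Q(\sqrt6)$. Let $\nu$ take the values $\pm\sqrt6$ on them, and $0$ elsewhere. For $G=\Ru$ put
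\[
F_g=F_{o(g)}+\nu(g)\Psi.
\]
Each coefficient of $F_g$ is a Galois-equivariant class function of $g$, so its inner products with the irreducible characters are rational. We must show that they are integers. The last sentence of the theorem then follows from (\ref{growth}).

Call a class function \emph{$\ell$-integral} if these inner products are integral at all primes above $\ell$. Such functions form a ring, stable under restriction and induction. It contains every function whose value at each $g$ is divisible by the $\ell$-part of the centraliser order $|C(g)|$. Brauer's theorem \cite[Chapters 10 and 11]{Ser} gives a criterion. A class function $\phi$ is $\ell$-integral if and only if, for each $x$ of order prime to $\ell$, the function $y\mapsto\phi(xy)$ is $\ell$-integral on a Sylow $\ell$-subgroup $\mathcal P$ of $C(x)$. We check this coefficientwise for $F_g$. There is nothing to prove when $\mathcal P$ is trivial.

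\emph{Odd $\ell$.} If $|\mathcal P|=\ell$ then the condition follows from Proposition \ref{prop}(a). The term $\nu\Psi$ intervenes only when $\ell=3$ and $o(x)=8$, and there its inner products are $0$ and $\pm\sqrt{-2}\,\Psi$. In the two groups, $|\mathcal P|>\ell$ happens only for $x=1$. For $\Ru$ we then have $|\mathcal P|=3^3$ or $5^3$, with $\mathcal P$ of exponent $\ell$, and (b) applies.

For $J_3$ we have $|\mathcal P|=3^5$. Let $\delta_N$ be the indicator function of the elements of order $N$. On $\mathcal P$,
\[
F_y=F_3+(F_1-F_3)\delta_1(y)+(F_9-F_3)\delta_9(y),
\]
so by (b) it suffices to see that $9\delta_9$ is $3$-integral. There are three classes of elements of order $9$, all algebraically conjugate, with centralisers of order $27$. So the inner product of $9\delta_9$ with a character is one third of the trace of an element of $\Z[2\cos\frac{2\pi}9]$. Such traces are divisible by $3$.

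\emph{$\ell=2$ and $x\ne1$.} The non-trivial $\mathcal P$ are as follows.
\[
\begin{array}{c|ccc|cc}
G & \Ru & \Ru & \Ru & J_3 & J_3\\
x & 3A & 5A & 5B,\ 7A,\ 13A & 3A & 5A,\ 5B\\\hline
\mathcal P & SD_{16} & Q_8 & C_2\times C_2 & D_8 & C_2
\end{array}
\]
The abelian cases follow from (c). So does $Q_8$, where the inner products are $\frac18(F_5+F_{10}+6F_{20})$, $\frac18(F_5+F_{10}-2F_{20})$ and $\frac14(F_5-F_{10})$. For $D_8$, after subtracting the constant function $F_{12}$, they are
\[
\tfrac18(d_1+6d_2),\qquad\tfrac18(d_1\pm2d_2),\qquad\tfrac14d_1.
\]
For $SD_{16}$ and $y$ of order $8$ we have $\nu(xy)=\nu(xy^3)=-\nu(xy^5)=-\nu(xy^7)$, while the faithful irreducible characters take the values $\pm\sqrt{-2}$ at $y$. After subtracting $F_{24}$, the inner products are
\begin{gather*}
\tfrac1{16}(d_1-2d_2\pm4d_3),\qquad\tfrac1{16}(d_1+6d_2+4d_3),\qquad\tfrac1{16}(d_1+6d_2+12d_3),\\
\tfrac18(d_1+2d_2),\qquad\tfrac18(d_1\pm4\sqrt{-3}\,\Psi).
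\end{gather*}
All of these are integral by (d).

\emph{$\ell=2$ and $x=1$.} The centralisers of elements of order $16$ in $\Ru$ have order $16$. So by (e) it suffices to show that the two functions
\[
\psi_1=26752\,\delta_1+128\,\delta_2,\qquad\psi_2=143376\,\delta_1+16\,\delta_2+16\,\delta_4-4\,\delta_{16}
\]
are $2$-integral on $\mathcal P$. For $J_3$ we have $|\mathcal P|=2^7$, which divides all values of $\psi_1$. On $\mathcal P$ we have $\psi_2=16+143360\,\delta_1-16\,\delta_8$, and elements of order $8$ have centralisers of order $8$. This settles $J_3$.

For $\Ru$ let $\sigma$, $\chi-1$ and $\xi$ be the irreducible characters of degrees $406$, $783$ and $3276$. Let $\iota$ be the permutation character on the cosets of a subgroup generated by an element of class $2B$. Define virtual characters
\[
\lambda=\chi\big(\xi+\sigma-\chi-10+(\chi-4)(\chi-16)\big),\qquad\mu=4\sigma^2+\chi(\sigma^2+\chi+20).
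\]
Their values on $2$-elements are given below. The last three rows are reduced modulo the $2$-part $|C|_2$ of the centraliser order.
\[
\begin{array}{c|rrrrrrrrrrr}
 &1A&2A&2B&4A&4B&4C&4D&8A&8B&8C&16AB\\\hline
|C|_2&2^{14}&2^{14}&2^8&2^9&2^8&2^{10}&2^9&2^5&2^6&2^5&2^4\\\hline
\sigma&406&22&-14&10&-10&-2&2&-4&-2&0&0\\
\chi&784&16&0&16&16&0&0&4&4&0&2\\
\xi&3276&76&0&16&4&4&8&2&0&2&0\\\hline
\iota&8192&0&128&0&0&0&0&0&0&0&0\\
\lambda&3200&1152&0&0&0&0&0&0&0&0&0\\
\mu&6160&10256&16&16&16&16&16&0&0&0&-4
\end{array}
\]
On every one of these classes,
\[
\psi_1\equiv57\lambda+\iota\qquad\text{and}\qquad\psi_2\equiv\mu+48\lambda\pmod{|C|_2}.
\]
So $\psi_1$ and $\psi_2$ are $2$-integral on $\mathcal P$, and Theorem \ref{thm:yes} is proved.

\subsection{Two obstructions.}

For Theorem \ref{thm:no} we use the fact that the sum of a virtual character over a subgroup is divisible by the order of that subgroup.

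The Lyons group has a subgroup of order $5^5$ and exponent $5$. By uniqueness $F_g=F_5$ for $g$ of order $5$, and (\ref{eta}) shows that $F_5$ has $a(-3)=2$. So the character of $W_{-3}$ would sum to $26752+2\cdot3124=33000$ on this subgroup. That is not divisible by $5^5$.

For $J_4$, consider any admissible form of level $11$ with polar part $-q^{-4}+2$. Write $A|w_{11}=cq+O(q^2)$, so that $C|w_{11}=11cq+O(q^2)$ by (\ref{cusp}). Let $t=q^{-1}+17q+\dots$ be the Hauptmodul for the Fricke group. Apply the residue theorem to the weight $2$ forms $At$ and $C/\eta_1^2\eta_{11}^2$. It gives
\[
A_1-17+c=0,\qquad C_1+139-11c=0,
\]
where $C_1$ is the coefficient of $q$ in $C$. Thus $11A_1+C_1=48$, and (iii) yields $a(-3)+a(-4)=2$. Now $J_4$ has a subgroup of order $11^3$ and exponent $11$. The character of $W_{-3}\oplus W_{-4}$ would sum to $26752+143376+2\cdot1330=172788$ on it. That is not divisible by $11^3$. This proves Theorem \ref{thm:no}.

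\subsection{All finite groups.}

To prove Theorem \ref{thm:all} we show that the obstructions to moonshine lie in a finitely generated group, and then make them vanish using a Hecke operator.

Let $\mathcal N$ be the set of element orders in $G$. Let $R\subset\Z^{\mathcal N}$ be the ring of virtual characters whose value at $g$ depends only on $o(g)$. By Brauer's criterion, $R$ contains every $c\in\Z^{\mathcal N}$ such that
\begin{equation}\label{suff}
c(Np)\equiv c(N)\pmod{|G|_p}\qquad\text{whenever $p$ is prime and $Np\in\mathcal N$},
\end{equation}
where $|G|_p$ is the $p$-part of $|G|$. In particular $R$ has finite index. Let $\mathcal M$ be the $R$-module of tuples $(\varphi_N)_{N\in\mathcal N}$, with $\varphi_N$ optimal of level $N$, all of whose coefficients $N\mapsto a_N(D)$ lie in $R$. Taking polar parts maps $\mathcal M$ to $\bigoplus_nRq^{-n}$, the sum being over $n\ge0$ with $n\equiv0,1\pmod4$. Let $\mathcal H$ be the cokernel.

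\emph{Step 1: $\mathcal H$ is finitely generated.} Choose a modular form $E$ for $SL_2(\Z)$ of weight $\kappa>0$, with integer coefficients and constant term $1$, such that $E\equiv1\pmod{|G|}$. For a single prime $p$, a power of $E_{p-1}$ (or of $E_4$, if $p\le3$) does this $p$-adically. An integer affine combination of such powers, all of one weight, does it for all $p$ at once.

Let $\mu$ now be the M\"obius function, let $I(N)=\sum_{d\mid N}\mu(N/d)d^2$, and for a sufficiently divisible integer $m$ put
\[
Z_N=\prod_{d\mid N}\Delta(d\tau)^{-m\,\mu(N/d)\,d/I(N)},\qquad\Delta=\eta^{24}.
\]
This is a modular form for $\Gamma_0(N)$ with integer coefficients, of the shape $q^{-m}+\dots$. By (\ref{lead}) it is holomorphic at the other cusps. Its weight $-\kappa_N$ is negative, and we may assume that $\kappa\mid\kappa_N$. We have
\[
Z_{Np}/Z_N=\big(Z_N(p\tau)/Z_N(\tau)^p\big)^{b},\qquad b=\begin{cases}1/p&\text{if }p\mid N,\\ p/(p^2-1)&\text{if }p\nmid N.\end{cases}
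\]
The right side is a high $p$-power of a series congruent to $1$ modulo $p$ when $m$ is sufficiently divisible. So $Z_{Np}\equiv Z_N\pmod{|G|_p}$.

For each $n>0$ with $n\equiv0,1\pmod4$ there is a form $g_n=q^{-n}+O(1)$ of level $1$ with integer coefficients \cite{Zag}. For $n\le4m$ and large $i$, consider the Jacobi forms
\[
\varphi_N=g_n\,\Delta^{2m}\,Z_N^{\,i}\,E^{(i\kappa_N-24m)/\kappa}.
\]
They have weight $2$. They are optimal, because $g_n\Delta^{2m}$ is cuspidal, and their coefficients satisfy (\ref{suff}). So this tuple lies in $\mathcal M$, and its leading term is $q^{-n-4m(i-2)}$ with coefficient $1\in R$. Every sufficiently large pole order arises in this way. Hence $\mathcal H$ is generated by finitely many of the $Rq^{-n}$.

\emph{Step 2: torsion classes.} Let $\mathcal T$ be the finite torsion subgroup of $\mathcal H$. Fix a prime $\ell$ not dividing $2\,|G|\,|\mathcal T|$. For $k\ge0$ put $n_k=4\ell^{2k+1}$, and let $x_k\in\mathcal H$ be the class of $q^{-n_k}$.

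By Serre duality \cite[Theorem 3.1]{Bor99}, an optimal form of level $N$ with polar part $q^{-n}$ exists if the coefficient of $q^n$ vanishes in every holomorphic modular form of weight $1/2$ for $\Gamma_0(4N)$. By the Serre--Stark theorem \cite{SS}, those forms are supported on exponents $ds^2$ with $d\mid N$, and $n_k$ is not of this shape. So the optimal forms exist for $n=n_k$. Conditions (ii) are stable under automorphisms of $\mathbb C$, so we may take the coefficients to be rational, and their denominators are then bounded. A non-zero multiple of the resulting tuple lies in $\mathcal M$. Thus $x_k\in\mathcal T$.

\emph{Step 3: vanishing.} The Hecke operator $T_\ell$ of \cite[\S4]{EZ} replaces $a(D)$ with
\[
a(\ell^2D)+\Big(\frac D\ell\Big)a(D)+\ell\,a(D/\ell^2).
\]
It preserves optimality, since $\ell\nmid N$. So it acts on $\mathcal M$, on polar parts, and on $\mathcal T$. With $x_{-1}=0$ we have $T_\ell x_k=\ell x_{k+1}+x_{k-1}$. The map
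\[
(x,y)\mapsto\big(y,\ \ell^{-1}(T_\ell y-x)\big)
\]
is a permutation of the finite set $\mathcal T^2$, and it takes $(x_{k-1},x_k)$ to $(x_k,x_{k+1})$. So the sequence $x_{-1},x_0,x_1,\dots$ is purely periodic, and $x_k=0$ for infinitely many $k$. For these $k$ there are virtual modules as in the theorem, with $n=n_k$.

\emph{Step 4: positivity.} The idea of using Hecke operators for this purpose appears in \cite{DGVV}. Fix a tuple $\varphi^{(0)}$ of optimal forms with rational coefficients and polar part $-q^{-n_0}$. Put $\varphi^{(-1)}=0$ and
\[
\varphi^{(k+1)}=\ell^{-1}\big(T_\ell\varphi^{(k)}-\varphi^{(k-1)}\big).
\]
Then $\varphi^{(k)}$ has polar part $-q^{-n_k}$. If $x_k=0$, it differs from an element of $\mathcal M$ by a tuple of cusp forms. The cuspidal elements of $\mathcal M$ are a full lattice in the real span of such tuples. So we may choose the difference in a compact set independent of $k$, and its coefficients are then $O(|D|)$ uniformly in $k$.

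By induction, $a_N^{(k)}(D)$ equals $\ell^{-k}a_N^{(0)}(\ell^{2k}D)$ plus a linear combination of coefficients $a_N^{(0)}(D')$ with $0<-D'\le\ell^{2k-2}|D|$. The absolute values of the multipliers in this combination add up to at most $2^k$. Put $M=\pi\sqrt{n_k|D|}$, which exceeds $\ell^k\sqrt{|D|}$. By (\ref{growth}), for large $k$ and all $D<0$,
\[
a_1^{(k)}(D)\ge e^{0.9M},\qquad a_N^{(k)}(D)=O(2^ke^{0.6M})\quad(N>1).
\]
So for large $k$ the identity element dominates in every inner product, simultaneously for all $D$. Each irreducible representation then occurs in $W_D$ with multiplicity at least its degree. This proves Theorem \ref{thm:all}.

\section*{Discussion}

Together with \cite{DMO1,DMO2}, Theorems \ref{thm:yes} and \ref{thm:no} show that the pariahs with moonshine for $F$ are precisely $J_1$, $J_3$, $\ON$ and $\Ru$. The fit is tight. The coefficients of $q^3$ in $F-F_3$ and $F-F_5$ are $2\cdot3^5\cdot5\cdot11$ and $2\cdot5^3\cdot107$. So the moduli $3^5$ and $5^3$ in Proposition \ref{prop} are best possible, and they are the orders of Sylow subgroups of $J_3$ and $\Ru$. The new groups also shed light on two remarks in \cite{DMO2}. It was noticed there that the class number congruences extend to the prime $13$, and the Selmer group criterion to the prime $17$, although neither prime divides the order of $\ON$. The first divides the order of $\Ru$, and the second divides the order of $J_3$.

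Theorem \ref{thm:all} supplies moonshine for $\Ly$ and $J_4$, with true modules and with no exceptional element orders. It also shows that optimality alone does not single out any group. What distinguishes the four pariahs above is the small order of the pole. Our argument gives no explicit value of $n$ for $\Ly$ or $J_4$, and it would be interesting to know the least one. Finally, the modules here are obtained from their characters, as in the O'Nan case. We do not have a construction that produces them directly, or that explains why three such different groups as $\ON$, $\Ru$ and $J_3$ should share a graded dimension.

\begin{thebibliography}{99}
\bibitem{CN} J. H. Conway and S. P. Norton, Monstrous moonshine, \emph{Bull. London Math. Soc.} 11 (1979), 308--339.
\bibitem{Bor92} R. E. Borcherds, Monstrous moonshine and monstrous Lie superalgebras, \emph{Invent. Math.} 109 (1992), 405--444.
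\bibitem{DMO1} J. F. R. Duncan, M. H. Mertens and K. Ono, Pariah moonshine, \emph{Nat. Commun.} 8 (2017), 670; arXiv:1709.08867.
\bibitem{DMO2} J. F. R. Duncan, M. H. Mertens and K. Ono, O'Nan moonshine and arithmetic, \emph{Amer. J. Math.} 143 (2021); arXiv:1702.03516.
\bibitem{Zag} D. Zagier, Traces of singular moduli, in \emph{Motives, Polylogarithms and Hodge Theory I}, International Press, 2002, 211--244.
\bibitem{Dun} J. F. Duncan, Moonshine for Rudvalis's sporadic group I and II, arXiv:math/0609449 and arXiv:math/0611355.
\bibitem{Kha} M. Khaqan, Elliptic curves and Thompson's sporadic simple group, \emph{J. Number Theory} 224 (2021); arXiv:2008.01607.
\bibitem{DGVV} S. DeHority, X. Gonzalez, N. Vafa and R. Van Peski, Moonshine for all finite groups, \emph{Res. Math. Sci.} 5 (2018); arXiv:1707.05249.
\bibitem{CDM} M. C. N. Cheng, J. F. R. Duncan and M. H. Mertens, Class numbers, cyclic simple groups and arithmetic, arXiv:2204.00775.
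\bibitem{Smi} S. D. Smith, On the head characters of the Monster simple group, \emph{Contemp. Math.} 45 (1985), 303--313.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.
\bibitem{EZ} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.
\bibitem{BJO} J. H. Bruinier, P. Jenkins and K. Ono, Hilbert class polynomials and traces of singular moduli, \emph{Math. Ann.} 334 (2006), 373--393.
\bibitem{Ono} K. Ono, \emph{The Web of Modularity}, CBMS Regional Conference Series 102, Amer. Math. Soc., 2004.
\bibitem{Gro} B. H. Gross, Heights and the special values of $L$-series, \emph{CMS Conf. Proc.} 7 (1987), 115--187.
\bibitem{Katz} N. M. Katz, $p$-adic properties of modular schemes and modular forms, \emph{Lecture Notes in Math.} 350 (1973), 69--190.
\bibitem{Ser} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.
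\bibitem{Bor99} R. E. Borcherds, The Gross--Kohnen--Zagier theorem in higher dimensions, \emph{Duke Math. J.} 97 (1999), 219--233.
\bibitem{SS} J.-P. Serre and H. M. Stark, Modular forms of weight $1/2$, \emph{Lecture Notes in Math.} 627 (1977), 27--67.
\end{thebibliography}

\end{document}
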